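\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\M{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Rc{{\mathcal R}}
\newcommand\Sc{{\mathcal S}}
\newcommand\Pc{{\mathcal P}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Bfr{{\mathfrak B}}
\newcommand\Llog{{\mathcal L}_{\log}}
\newcommand\Cpx{{\mathbb C}}
\newcommand\Sph{{\widehat{\mathbb C}}}
\newcommand\eps{\varepsilon}
\newcommand\vt{\mathbin{\overline\otimes}}

\begin{document}

\title[Schur forms for affiliated operators]{Schur forms for arbitrary operators affiliated to a tracial von Neumann algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

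\begin{abstract}
The upper triangular decomposition theorem of Dykema, Sukochev and Zanin for log-integrable operators is extended to all operators affiliated to a tracial von Neumann algebra. After tensoring with the hyperfinite II$_1$-factor, every such operator has a continuous nest of invariant projections, with a scalar diagonal entry in the Riemann sphere at almost every point. When these entries are finite, the operator is the sum of a normal operator and a strictly upper triangular one. This strengthens the earlier decomposition also for bounded operators. The log-integrable operators form the largest bimodule on which the diagonal is always finite, and the largest on which its distribution is unique.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a von Neumann algebra with a normal, faithful, tracial state $\tau$, and let $\Sc(\M)$ be its algebra of affiliated operators. The Brown measure $\nu_T$ of \cite{Brown,HS1} is defined for $T$ in
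$$\Llog(\M)=\{T\in\Sc(\M)\mid \|T\|_{\log}:=\tau(\log(1+|T|))<\infty\}.$$
For bounded $T$, Haagerup and Schultz \cite{HS2} found invariant projections that split $\nu_T$ along any Borel set. From these, Dykema, Sukochev and Zanin \cite{DSZ1} obtained a decomposition
\begin{equation}\label{eq:old}
T=N+Q,\qquad N\text{ normal},\quad \nu_N=\nu_T,\quad \nu_Q=\delta_0 ;
\end{equation}
see also \cite{Noles}. In \cite[Theorems 1.1 and 1.2]{DSZ2} they extended both results to $T\in\Llog(\M)$, the second for $\M$ with separable predual. Their projections, and the operators $N$ and $Q$, live in a larger algebra built from free products and ultrapowers.

There are two ways in which \eqref{eq:old} falls short of Schur's theorem for matrices. It applies only to log-integrable operators, and it does not make $Q$ strictly upper triangular: when $\nu_T=\delta_0$, it reads $T=0+T$. We address both points.

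For a nonzero projection $e$, regard $T_e=eTe$ as affiliated to $e\M e$, with normalized trace $\tau_e$. The distance in measure from $X\in\Sc(e\M e)$ to a point of the Riemann sphere $\Sph$ will be
$$d(X,z)=\tau_e\Big(\frac{|X-z|}{1+|X-z|}\Big)\quad(z\in\Cpx),\qquad d(X,\infty)=\tau_e\Big(\frac1{1+|X|}\Big).$$
A \emph{nest} is an increasing family $(q_t)_{0\le t\le1}$ of projections with $\tau(q_t)=t$. For an interval $I=[s,t]$ and a finite partition $\Pc$ of $[0,1]$ into intervals, put
$$q_I=q_t-q_s,\qquad T_I=T_{q_I},\qquad E_\Pc(T)=\sum_{I\in\Pc}q_ITq_I.$$
Following the theory of triangular integrals \cite{GK}, we call $Q$ \emph{strictly upper triangular} for the nest if $Qq_t=q_tQq_t$ for all $t$ and $E_\Pc(Q)\to0$ in measure as the mesh of $\Pc$ tends to $0$.

\begin{defi}
A \emph{Schur form} of $T\in\Sc(\M)$ consists of a nest of $T$-invariant projections, possibly in a larger tracial von Neumann algebra, and a Borel function $\varphi:[0,1]\to\Sph$ such that, for almost every $t$,
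$$d(T_I,\varphi(t))\to0\qquad\text{as }|I|\to0\text{ with }t\in I.$$
We call $\varphi$ the \emph{diagonal}. Its distribution under Lebesgue measure is the \emph{diagonal distribution}.
\end{defi}

In Section~\ref{sec:measure} we attach to every $T\in\Sc(\M)$ a positive measure $\hat\nu_T$ on $\Sph$ of mass at most one. It records the Brown measures of those diagonal blocks of $T$ that are bounded up to a similarity and a M\"obius transformation. It is invariant under unbounded similarities and additive over triangular matrices. Let $\Rc$ denote the hyperfinite II$_1$-factor. Our main result has no integrability or separability hypothesis.

\begin{thm}\label{thm:main}
Every $T\in\Sc(\M)$ has a Schur form in $\M\vt\Rc$. More precisely, every probability measure $\mu\ge\hat\nu_T$ on $\Sph$ is the diagonal distribution of such a form. If $\mu(\{\infty\})=0$, then
$$T=N+Q,$$
where $N=\int_0^1\varphi(t)\,dq_t$ is normal with distribution $\mu$ and $Q$ is strictly upper triangular. For any $\mu$, the same nest gives a decomposition of this kind for $(T-\lambda)^{-1}$, with diagonal $(\varphi-\lambda)^{-1}$, for all but countably many $\lambda\in\Cpx$.
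\end{thm}

For log-integrable operators we recover \eqref{eq:old}, with the extra conclusion that $Q$ is strictly upper triangular.

\begin{thm}\label{thm:log}
Let $T\in\Llog(\M)$. Then $\hat\nu_T=\nu_T$, and every Schur form of $T$ has diagonal distribution $\nu_T$. The operators $N$ and $Q$ are log-integrable, $\nu_Q=\delta_0$, and $\|E_\Pc(Q)\|_{\log}\to0$ as the mesh of $\Pc$ tends to $0$.
\end{thm}

Two short consequences are given in Section~\ref{sec:log}. One is the characterization of $\nu_Q=\delta_0$ by $|Q^n|^{1/n}\to0$ in measure, conjectured in \cite[\S2.4]{DSZ2}. The other is that the Haagerup--Schultz projections of \cite{DSZ2} are unique and lie in $W^*(T)$.

The value $\infty$ and the freedom in choosing $\mu$ both appear as soon as one leaves $\Llog$.

\begin{thm}\label{thm:sharp}
Let $\M$ be a II$_1$-factor and let $\Bfr\subseteq\Sc(\M)$ be an $\M$-bimodule not contained in $\Llog(\M)$. Then $\Bfr$ contains an operator $T$ of each of the following kinds.
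\begin{enumerate}[{\rm (a)}]
\item Every Schur form of $T$ has $\varphi=\infty$ almost everywhere.
\item Every probability measure on $\Sph$ is a diagonal distribution of $T$.
\item $T$ has an invariant projection $p$ of trace $\frac12$ such that $T_p$ and $\frac12T_{1-p}$ are unitary, but no larger algebra contains a $T$-invariant projection $q$ with $\tau(q)=\frac12$ and $p\wedge q=0$.
\end{enumerate}
\end{thm}

In (c), a Haagerup--Schultz projection for the circle $|z|=2$ would be such a $q$, for any extension of Brown measure that is additive over triangular matrices. Thus \cite[Theorem 1.1]{DSZ2} does not extend to $\Bfr$, and the route taken in that paper is unavailable for Theorem~\ref{thm:main}.

Some enlargement of $\M$ is necessary even for bounded operators, since $\Rc$ contains an operator without nontrivial invariant projections \cite{OA}. Fang and Hadwin \cite{FH} showed that a bounded operator in a II$_1$-factor has an invariant nest in the ultrapower; their theorem does not control the diagonal blocks. For finite algebras of type I, arbitrary affiliated operators were decomposed by Nayak and Shekhawat \cite{NS}. Convergence of $|T^n|^{1/n}$ when $\log|T|$ is square integrable is part of the theory in \cite{BHL}.

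The range $\mu\ge\hat\nu_T$ is the largest that can be guaranteed from a knowledge of $\hat\nu_T$ (Proposition~\ref{prop:range}). We do not determine all diagonal distributions of each individual operator. Appendix~\ref{app} shows that no similarity invariant can do so.

Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:strategy} outlines the argument. Theorem~\ref{thm:main} is proved in Sections \ref{sec:measure}--\ref{sec:main}, Theorem~\ref{thm:log} in Section~\ref{sec:log}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Affiliated operators}

The algebra $\Sc=\Sc(\M)$ is a complete topological $*$-algebra for convergence in measure, and a regular ring in which injective elements are invertible. We write $l(X)$ for the range projection of $X$ and call $\tau(l(X))$ the \emph{rank} of $X$. The map $p\mapsto p\Sc$ identifies projections with principal right ideals, and turns $\vee$ and $\wedge$ into sum and intersection. The eigenspaces of an operator are independent, so it has only countably many eigenvalues.

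For a M\"obius transformation $\gamma$, the operator $\gamma(X)$ is defined unless the pole of $\gamma$ is an eigenvalue of $X$. It has the same invariant projections as $X$ (see \cite[Lemma 5.2]{DSZ2}). These projections form a complete lattice.

\subsection{Blocks and similarity}

A \emph{block} of $T$ is a projection $e=q-p$, where $p<q$ are $T$-invariant. The endpoints $p$ and $q$ are part of the data, and we use the word block for the operator $T_e$ too. Compression to $e$ is a homomorphism on the algebra of operators leaving $p$ and $q$ invariant. In particular, $\gamma(T)_e=\gamma(T_e)$. A projection $g\le e$ is $T_e$-invariant if and only if $p+g$ is $T$-invariant. A \emph{subdivision} of $e$ is the list of blocks given by a finite chain $p=p_0<\dots<p_k=q$ of invariant projections.

Operators $X\in e\Sc e$ and $Y\in f\Sc f$ are \emph{similar} if $Y=SXS^{-1}$, where $S\in f\Sc e$ and $S^{-1}\in e\Sc f$ satisfy $S^{-1}S=e$ and $SS^{-1}=f$. This forces $\tau(e)=\tau(f)$.

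\begin{lem}\label{lem:schreier}
If two operators are similar, then to each subdivision of one there corresponds a subdivision of the other, with similar blocks. Any two subdivisions of a block have refinements whose blocks can be matched in similar pairs.
\end{lem}
\begin{proof}
Let the variable $z$ act on $e\Sc$ as left multiplication by $X$. Similarity is then isomorphism of $\Cpx[z]$--$\Sc$-bimodules, and a block $q-p$ corresponds to $q\Sc/p\Sc$. This gives the first assertion. The second is Schreier's refinement theorem. Its refinements are formed using sums and intersections, so they consist of principal right ideals.
\end{proof}

\subsection{Brown measure}

The space $\Llog(\M)$ is a topological $*$-algebra for $\|\cdot\|_{\log}$ \cite{DSZ3}. Put $\Lambda(X)=\tau(\log^+|X|)$. We use the following facts about $X,Y\in\Llog(\M)$.
\begin{enumerate}[(B1)]
\item $\nu_X=\sum_f\tau(f)\nu_{X_f}$, where $f$ runs over any subdivision of $1$ \cite[Proposition 2.24]{HS1}.
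\item $\int\log^+|z|\,d\nu_X(z)\le\Lambda(X)$ \cite[Lemma 2.20]{HS1}.
\item $\nu_{h(X)}=h_*\nu_X$ if $h$ is affine or a power \cite{HS1}, and also if $X$ is bounded and $h$ is holomorphic near its spectrum \cite{Brown}.
\item $\Lambda(XY)\le\Lambda(X)+\Lambda(Y)$ \cite[Theorem 4.2]{FK}.
\end{enumerate}

A \emph{Haagerup--Schultz projection} for $X$ and a Borel set $B$ is an invariant projection $p$ such that $\nu_{X_p}$ is concentrated on $B$ and $\nu_{X_{1-p}}$ on its complement, zero corners being ignored.

\begin{thm}[{\cite[Theorems 7.1 and 8.1]{HS2}}]\label{thm:HS}
For bounded $A$ and every Borel set, there is a Haagerup--Schultz projection in $W^*(A)$. The sequence $|A^n|^{1/n}$ converges strongly, and the distribution of its limit is the image of $\nu_A$ under $z\mapsto|z|$.
\end{thm}

The passage from II$_1$-factors to tracial algebras is by an embedding, as in \cite{DSZ1}. We use the second assertion in two ways. If $\nu_A$ is supported in $\{|z|\le r\}$ and $s>r$, then $s^{-n}A^n\to0$ in measure. If $r^{-n}A^n\to0$ in measure along a subsequence, then $\nu_A$ is supported in $\{|z|\le r\}$.

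\subsection{Elementary properties of Schur forms}

In the next lemma, the corner containing $X_n$ and $Y_n$ may depend on $n$.

\begin{lem}\label{lem:d}
\begin{enumerate}[{\rm (a)}]
\item If $d(X_n,z_n)\to0$ and $z_n\to z$ in $\Sph$, then $d(X_n,z)\to0$.
\item If $z\in\Cpx$, $d(X_n,z)\to0$ and $d(Y_n,z)\to0$, then $d(X_n-Y_n,0)\to0$.
\item If $d(X_n,z)\to0$ and each $\gamma(X_n)$ is defined, then $d(\gamma(X_n),\gamma(z))\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
For finite $z$, the condition $d(X_n,z)\to0$ means that $\|(X_n-z)f_n\|\to0$ for some projections $f_n$ whose normalized traces tend to $1$. For $z=\infty$, it means that $X_n$ is bounded below on the range of such $f_n$ by constants tending to $\infty$. This gives (a), (b), and (c) for affine $\gamma$. It remains to treat inversion. If $z\in\{0,\infty\}$, then $d(X_n^{-1},1/z)=d(X_n,z)$. Otherwise $X_n^{-1}$ is bounded in measure and $X_n^{-1}-z^{-1}=-z^{-1}X_n^{-1}(X_n-z)$.
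\end{proof}

\begin{lem}\label{lem:form}
Let $((q_t),\varphi)$ be a Schur form of $T$. If $\gamma(T)$ is defined, then $((q_t),\gamma\circ\varphi)$ is a Schur form of $\gamma(T)$. If $\varphi$ is finite almost everywhere and $N=\int\varphi\,dq_t$, then $Q=T-N$ is strictly upper triangular.
\end{lem}
\begin{proof}
The first assertion is Lemma~\ref{lem:d}(c). Since $\varphi$ is approximately continuous almost everywhere, $((q_t),\varphi)$ is also a Schur form of $N$. By Lemma~\ref{lem:d}(b), $d(Q_I,0)\to0$ as $I$ shrinks to almost any point. Now apply dominated convergence to $d(E_\Pc(Q),0)=\sum_{I\in\Pc}|I|\,d(Q_I,0)$.
\end{proof}

\subsection{The ambient algebra}\label{subsec:ambient}

Our constructions take place in $\Nc=\M\vt\overline{\bigotimes}_{i\in\Gamma}\Rc$, where $\Gamma$ is uncountable. By approximation in $L^2$, any countable subset of $\Sc(\Nc)$ involves only countably many tensor factors. It is therefore affiliated to a subalgebra isomorphic to $\M\vt\Rc$ by an isomorphism fixing $\M$. Any of the remaining tensor factors will be called a \emph{fresh} copy of $\Rc$, relative to the operators under discussion.

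A subdivision $p_0<\dots<p_k$ can be \emph{interpolated} as follows. Take a nest $(c_s)$ in a fresh copy of $\Rc$. The projections $p_{i-1}(1-c_s)+p_ic_s$ form an invariant chain whose traces fill $[\tau(p_0),\tau(p_k)]$. A block of this chain inside $f=p_i-p_{i-1}$ has the form $g=f(c_t-c_s)$, so $d(T_g,z)=d(T_f,z)$ for every $z$.

\section{Strategy of the proofs}\label{sec:strategy}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{enumerate}[(a)]
\item Call a block tame if it is bounded up to similarity and a M\"obius transformation. Tame blocks have well-defined Brown measures, which Schreier's theorem assembles into $\hat\nu_T$.
\item Given a small disk, every block begins with a smaller block that either is tame with no Brown mass in the disk, or is close in measure to the center of the disk. The proof adapts Rota's model \cite{Rota}, using the series $\sum_j|W^j|^2$ both when it converges and when it diverges.
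\item Exhaustion by such blocks gives a tree of subdivisions, along almost every branch of which $T$ tends to a scalar. Away from the tame blocks there is no obstruction in (b), so there the scalar can be chosen freely.
\item The tree gives no control of intervals lying between two of its levels. We interleave many copies of it, refined at different scales, so that every short interval consists mostly of copies of whole vertices of the tree.
\end{enumerate}
Theorem~\ref{thm:log} then follows from Weyl's inequality (B2). The examples for Theorem~\ref{thm:sharp} are built from weighted Bernoulli shifts.

\section{A spectral distribution for arbitrary affiliated operators}\label{sec:measure}

In Sections \ref{sec:measure}--\ref{sec:main}, blocks and similarities are taken in $\Nc$.

\begin{defi}
An operator $X$ affiliated to a corner of $\Nc$ is \emph{tame} if, for some M\"obius transformation $\gamma$, the operator $\gamma(X)$ is defined and similar to a bounded operator $A$. We then put $\nu_X=(\gamma^{-1})_*\nu_A$, a probability measure on $\Sph$.
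\end{defi}

\begin{lem}\label{lem:welldef}
The measure $\nu_X$ does not depend on the choice of $\gamma$ and $A$.
\end{lem}
\begin{proof}
Let $(\gamma_1,A)$ and $(\gamma_2,B)$ be two choices. By (B3), we may replace $(\gamma_1,A)$ with $(\eta\circ\gamma_1,\eta(A))$ for any M\"obius transformation $\eta$ whose pole is outside the spectrum of $A$, and likewise for the second pair. In this way we first make the poles of $\gamma_1$ and $\gamma_2$ distinct. Using affine $\eta$, we then arrange $\gamma_2=1/\gamma_1$. Thus $B$ is similar to $A^{-1}$, and we must show that $\nu_B$ is the image of $\nu_A$ under $z\mapsto1/z$.

Fix $\delta>0$. By Theorem~\ref{thm:HS}, $A$ has a subdivision into blocks $A_i$, of normalized traces $t_i$, with $\nu_{A_i}$ supported in a disk $\{|z-a_i|\le\delta\}$. Let $B_i=S_iA_i^{-1}S_i^{-1}$ be the corresponding blocks of $B$. Then
$$(1-a_iB_i)^n=B_i^n\,S_i(A_i-a_i)^nS_i^{-1}.$$
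Since $\|B_i\|\le\|B\|$ and $(2\delta)^{-n}(A_i-a_i)^n\to0$ in measure, we get $(2\delta\|B\|)^{-n}(1-a_iB_i)^n\to0$ in measure. Hence $|1-a_iw|\le2\delta\|B\|$ for $w$ in the support of $\nu_{B_i}$.

It follows that $\sum_it_i\,\nu_{A_i}\times\nu_{B_i}$ is supported in $\{(z,w)\mid|1-zw|\le3\delta\|B\|\}$. By (B1), its marginals are $\nu_A$ and $\nu_B$. A weak limit point as $\delta\to0$ has the same marginals and is supported in $\{zw=1\}$.
\end{proof}

By Lemma~\ref{lem:schreier}, blocks of a tame operator are tame, and (B1) holds for tame operators. Fix $T\in\Sc(\M)$. For a subdivision $\Fc$ of a block $e$ of $T$, let
$$m_\Fc=\sum_{f\in\Fc,\ T_f\text{ tame}}\tau(f)\,\nu_{T_f}.$$
Refining $\Fc$ can only increase $m_\Fc$. By Lemmas \ref{lem:schreier} and \ref{lem:welldef}, any two subdivisions have refinements with the same measure. So the measures $m_\Fc$ are directed upward, and their setwise supremum $m_e$ is a measure of mass $\|m_e\|\le\tau(e)$.

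\begin{defi}
We put $\hat\nu_T=m_1$.
\end{defi}

\begin{lem}\label{lem:m}
\begin{enumerate}[{\rm (a)}]
\item The measure $m_e$ depends only on the similarity class of $T_e$. If $T_e$ is tame, then $m_e=\tau(e)\nu_{T_e}$.
\item We have $m_e=\sum_{f\in\Fc}m_f$ for every subdivision $\Fc$ of $e$.
\item For every $\eps>0$, there is a subdivision of $e$ whose non-tame blocks $f$ satisfy $\sum_f\|m_f\|<\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:schreier} and (B1). By the discussion above, $m_e$ can be computed using only refinements of a given $\Fc$, which gives (b). For (c), choose $\Fc$ with $\|m_\Fc\|>\|m_e\|-\eps$ and use (a) and (b).
\end{proof}

\section{Construction of almost scalar blocks}\label{sec:blocks}

For $z\in\Sph$ and $r>0$, put $\gamma_{z,r}(w)=r/(w-z)$ if $z$ is finite and $\gamma_{\infty,r}(w)=rw$. Let
$$U(z,r)=\{w\in\Sph\mid|\gamma_{z,r}(w)|>1\}.$$
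This is an open neighborhood of $z$. If $\chi$ is the chordal metric, normalized to have diameter one, then $\chi(w,z)<r$ for $w\in U(z,r)$.

\begin{lem}\label{lem:rota}
Let $X\in\Sc(e\Nc e)$, $z\in\Sph$ and $r>0$. There is a nonzero $X$-invariant projection $g\le e$ such that one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $X_g$ is tame and $\nu_{X_g}(U(z,r))=0$;
\item $d(X_g,z)\le3r$.
\end{enumerate}
\end{lem}
\begin{proof}
If $z$ is an eigenvalue, take the projection onto its eigenspace. Otherwise let $W=\gamma_{z,r}(X)$, and put
$$G_k=\sum_{j=0}^{k-1}|W^j|^2\ge e,\qquad J=\{a\in e\Nc e\mid\sup_k\|G_k^{1/2}a\|<\infty\}.$$
The set $J$ is a right ideal of $e\Nc e$. We have
\begin{equation}\label{eq:G}
W^*G_kW=G_{k+1}-e,
\end{equation}
and consequently $WJ\subseteq J$.

\smallskip\noindent\emph{Case 1: $J\ne0$.}
The projection $g=\bigvee_{a\in J}l(a)$ is nonzero and $W$-invariant. The ideal $J$ contains projections $f\le g$ with $\tau(g-f)$ arbitrarily small, namely spectral projections of finite sums $\sum a_ia_i^*$ with $a_i\in J$. For such $f$, the sequence $fG_kf$ is bounded and increasing, so it converges in measure. The operators $g(G_k-G_{k'})g$ and $f(G_k-G_{k'})f$ differ by rank at most $2\tau(g-f)$. Hence $gG_kg$ is Cauchy in measure.

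Its limit $G\ge g$ satisfies $W_g^*GW_g=G-g$, by \eqref{eq:G}. Therefore $G^{1/2}W_gG^{-1/2}$ is a contraction, and (i) holds.

\smallskip\noindent\emph{Case 2: $J=0$.}
The contractions $G_k^{-1}$ decrease to some $L\ge0$. From $L\le G_k^{-1}$ we get $\|G_k^{1/2}L^{1/2}\|\le1$ for all $k$. So $L^{1/2}\in J$, whence $L=0$ and $\tau_e(G_k^{-1})\to0$.

Take $k\times k$ matrix units $(\epsilon_{ij})_{0\le i,j<k}$ in a fresh copy of $\Rc$, and set
$$V=\sum_{j=0}^{k-1}W^jG_k^{-1/2}\epsilon_{j0},\qquad W'=G_k^{1/2}WG_k^{-1/2}.$$
Then $V^*V=e\epsilon_{00}$ and $WV=VW'$. Thus $g=VV^*$ is a nonzero invariant projection, and $|W_g|$ has the same normalized distribution as $|W'|$. By \eqref{eq:G}, $|W'|^2\ge e-G_k^{-1}$, so
$$\tau_e\big(1_{[0,1/2)}(|W'|)\big)\le\tau_e\big(1_{(3/4,1]}(G_k^{-1})\big)\le\tfrac43\tau_e(G_k^{-1}).$$
Whether $z$ is finite or not, we obtain
$$d(X_g,z)=\tau_e\Big(\frac r{r+|W'|}\Big)\le2r+\tfrac43\tau_e(G_k^{-1}).$$
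For large $k$ this gives (ii).
\end{proof}

\begin{lem}\label{lem:exhaust}
Let $f$ be a block of $T$, let $z\in\Sph$ and let $r,\eta>0$. There is a subdivision of $f$ into blocks $g$ with
$$\sum_g\tau(g)\,d(T_g,z)\le3r\tau(f)+m_f(U(z,r)^c)+\eta.$$
\end{lem}
\begin{proof}
Write $f=q-p$. Define invariant projections $p_\alpha$ by transfinite recursion, starting from $p_0=p$ and taking suprema at limit ordinals. If $p_\alpha<q$, apply Lemma~\ref{lem:rota} to $T_{q-p_\alpha}$ to get $g_\alpha$, and put $p_{\alpha+1}=p_\alpha+g_\alpha$. The traces increase strictly, so $q$ is reached at a countable ordinal, and $\sum_\alpha g_\alpha=f$.

Keep finitely many $g_\alpha$, of total trace greater than $\tau(f)-\eta$. Together with the gaps between them, they form a subdivision of $f$. Since $d\le1$, the gaps contribute at most $\eta$ to the sum. The blocks of kind (ii) contribute at most $3r\tau(f)$. A block of kind (i) has $\tau(g)=m_g(U(z,r)^c)$, so Lemma~\ref{lem:m}(b) bounds the remaining contribution.
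\end{proof}

Now fix a probability measure $\mu\ge\hat\nu_T$. We share it among the blocks as follows. For an invariant projection $p$, put $\theta(p)=\tau(p)-\|m_p\|$, with $\theta(0)=0$. To a block $e=q-p$ assign the interval $\Theta_e=[\theta(p),\theta(q)]$, of length $\tau(e)-\|m_e\|$. Choose a Borel map $\Phi:[0,\theta(1)]\to\Sph$ carrying Lebesgue measure to $\mu-\hat\nu_T$, and let
$$\mu_e=m_e+\Phi_*(\text{Lebesgue measure on }\Theta_e).$$
Then $\mu_e$ is additive over subdivisions, has mass $\tau(e)$ and dominates $m_e$. Also $\mu_1=\mu$. Define
$$D(e,z)=\tau(e)\,d(T_e,z)+\int\chi(w,z)\,d\mu_e(w).$$

\begin{lem}\label{lem:equal}
Let $e$ be a block and let $\eps>0$. For all sufficiently large $K$, there are a subdivision of $e$ into $K$ blocks $g$ of equal trace and points $z_g\in\Sph$ with $\sum_gD(g,z_g)<\eps$.
\end{lem}
\begin{proof}
Let $r=\eps/10$. Choose a finite Borel partition $(B_i)$ of $\Sph$ and points $z_i$ with $B_i\subseteq U(z_i,r)$.

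\smallskip\noindent\emph{Step 1. There are a subdivision of $e$ into blocks $f$ and points $z_f$ with}
\begin{equation}\label{eq:conc}
\sum_f\mu_f(U(z_f,r)^c)\le2r.
\end{equation}
Start with a subdivision whose non-tame blocks satisfy $\sum\|m_f\|<r$. By Theorem~\ref{thm:HS} and Lemma~\ref{lem:schreier}, each tame block can be subdivided so that every resulting measure $\mu_f=m_f$ is concentrated on a single $B_i$. For these blocks take $z_f=z_i$; they contribute nothing to \eqref{eq:conc}.

Using interpolation (\S\ref{subsec:ambient}), cut the other blocks into blocks $f$ of trace at most $\delta$. Their intervals $\Theta_f$ do not overlap and have length at most $\delta$. Define $i(s)$ by $\Phi(s)\in B_{i(s)}$. Off a set of measure less than $r/2$, this function agrees with a step function having finitely many jumps. If $\delta$ is small, we can therefore choose indices $i_f$ such that $i(s)=i_f$ on $\Theta_f$, apart from a set of total measure less than $r$. Taking $z_f=z_{i_f}$ gives \eqref{eq:conc}.

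\smallskip\noindent\emph{Step 2.}
Apply Lemma~\ref{lem:exhaust} to each $f$ and $z_f$, with errors $\eta$ adding up to $r$. Let each new block $g\le f$ inherit the point $z_g=z_f$. By \eqref{eq:conc} and additivity,
$$\sum_gD(g,z_g)\le(3r+2r+r)+(r+2r)=9r.$$

\smallskip\noindent\emph{Step 3.}
Suppose this subdivision has $k$ blocks. Interpolate it, and cut the resulting chain into $K$ blocks of equal trace. Those lying inside an old block inherit its point, and together they contribute at most $9r$. There are at most $k$ others, and each contributes at most $2/K$, whatever point is chosen. For large $K$ the total is less than $\eps$.
\end{proof}

A \emph{tree} for $T$ consists of integers $K_n\ge2$ and blocks $e_w$, indexed by the words $w\in\prod_{i\le n}\{0,\dots,K_i-1\}$, $n\ge0$. We require that $e_\emptyset=1$ and that, for $|w|=n$, the blocks $e_{w0},e_{w1},\dots$ form, in this order, a subdivision of $e_w$ into $K_{n+1}$ blocks of equal trace. Write $T_w=T_{e_w}$. Let $\Xi=\prod_n\{0,\dots,K_n-1\}$, with the uniform product measure, and let $x|n$ be the initial word of length $n$ of $x\in\Xi$.

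\begin{prop}\label{prop:tree}
There are a tree for $T$ and a Borel map $\psi:\Xi\to\Sph$ with distribution $\mu$ such that
\begin{equation}\label{eq:branch}
d(T_{x|n},\psi(x))\to0\qquad\text{for almost every }x\in\Xi.
\end{equation}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:equal} recursively, using the same $K$ for all blocks of one level. This gives a tree and points $z_w$ with $\sum_{|w|=n}D(e_w,z_w)<2^{-n}$ for $n\ge1$. In particular, $\sum_nd(T_{x|n},z_{x|n})<\infty$ almost everywhere.

For $|w|=n+1$, integrate $\chi(z_w,z_{w|n})\le\chi(\cdot,z_w)+\chi(\cdot,z_{w|n})$ against $\mu_{e_w}$, and sum over $w$. We get
$$\int_\Xi\chi(z_{x|n+1},z_{x|n})\,dx<2^{-n-1}+2^{-n}.$$
So $z_{x|n}$ converges almost everywhere to a limit $\psi(x)$, and Lemma~\ref{lem:d}(a) gives \eqref{eq:branch}. Finally, if $h$ is $1$-Lipschitz for $\chi$, then $|\int h\,d\mu-\int h(z_{x|n})\,dx|<2^{-n}$. Hence $\psi$ has distribution $\mu$.
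\end{proof}

\section{Proof of the main result}\label{sec:main}

It remains to pass from the vertices of a tree to arbitrary intervals.

\begin{prop}\label{prop:dilute}
Suppose that a tree for $T$ and a Borel map $\psi$ satisfy \eqref{eq:branch}. Then $T$ has a Schur form in $\Nc$ whose diagonal has the same distribution as $\psi$.
\end{prop}
\begin{proof}
\emph{Step 1: The nest.}
Let $Y$ be the space of sequences of digits arranged in consecutive groups, where group $n\ge1$ consists of $2n+2$ digits in base $K_n$, followed by one digit $j_n$ in base $n+1$. Give $Y$ the uniform product measure. We call $j_n$ the \emph{pointer}, and say that it \emph{marks} position $j_n+1$ of its group. Let $x_n$ be the marked digit of group $n$, and let $\omega$ be the sequence of all remaining digits, including the pointers. Then $y\mapsto(x,\omega)$ identifies $Y$ with a product of probability spaces $\Xi\times\Omega$. For fixed $\omega$, the map $x\mapsto y$ is increasing for the lexicographic orders.

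Embed $L^\infty(\Xi)$ in $\Nc$ by sending the indicator of the cylinder $[w]$ to $e_w$. Embed $L^\infty(\Omega)$, preserving the trace, in a fresh copy of $\Rc$. Together these give a trace-preserving embedding of $L^\infty(Y)$. Reading $y$ as a mixed radix expansion identifies $Y$ with $[0,1]$, up to a countable set. Put
$$q_t=1_{[0,t]}\in L^\infty(Y)\subseteq\Nc,\qquad\varphi(y)=\psi(x(y)).$$

Suppose that the expansion of $t$ terminates within $n$ groups. Let $c$ be the indicator of a cylinder of $\Omega$ fixing the first $n$ groups. By monotonicity, $q_tc=pc$, where $p$ is the sum of an initial segment of the $e_w$ with $|w|=n$. This $p$ is $T$-invariant, and $c$ commutes with $T$ and $p$. Summing over $c$ shows that $q_t$ is invariant. Such $t$ are dense, so every $q_t$ is invariant.

\smallskip\noindent\emph{Step 2: An estimate for all short intervals.}
Fix an integer $L\ge1$. Let $\ell_a$ be the length of a cylinder of $Y$ of depth $a$, that is, one fixing the first $a$ digits. Given a short interval $I$, which we may take to be open, choose $a$ with $\ell_{a+1}<|I|\le\ell_a$. Let $n$ be the number of the group containing position $a$. Then $n\to\infty$ as $|I|\to0$. We claim that, if $n\ge L$, then for all $z\in\Sph$,
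\begin{equation}\label{eq:interval}
d(T_I,z)\le2^{1-L}+\frac{L+2}{n+1}+\frac1{|I|}\int_I\ \sup_{k\ge n-1}d(T_{x(y)|k},z)\,dy.
\end{equation}

Put $b=a+L+1$. Let $G$ be the set of those $y$ whose cylinder of depth $b$ lies in $I$ and for which none of the positions $a,\dots,b$ is marked. Since $\ell_b<2^{-L}|I|$, the first requirement excludes at most a proportion $2^{1-L}$ of $I$.

A position between $a$ and $b$ lies in some group $n'\ge n$. If it can be marked at all, then the pointer of its group comes at least $n'+2$ places later, hence after position $b$. So, given the first $b$ digits, it is marked with probability at most $1/(n+1)$. Consequently,
\begin{equation}\label{eq:typical}
\frac{|I\setminus G|}{|I|}\le2^{1-L}+\frac{L+2}{n+1}.
\end{equation}

Let $y=(x,\omega)\in G$, and let $k\ge n-1$ be the number of marked positions before $a$. We show that
\begin{equation}\label{eq:fiber}
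\{x'\in\Xi\mid(x',\omega)\in I\}=[x|k].
\end{equation}
If $x'|k=x|k$, then $y'=(x',\omega)$ agrees with $y$ up to depth $b$, so $y'\in G\subseteq I$. Conversely, suppose $y'\in I$. As $|I|\le\ell_a$, the cylinders of depth $a$ containing $y$ and $y'$ are equal or adjacent. Adjacent cylinders differ in their last digit. But position $a$ is unmarked, so $y$ and $y'$ have the same digit there. The cylinders are therefore equal, and $x'|k=x|k$.

The same argument, with the same $x$ and $k$, applies to every $\omega'$ agreeing with $\omega$ in all groups up to and including the one that contains position $b$. If $c$ is the indicator of this cylinder of $\Omega$, then \eqref{eq:fiber} gives $q_Ic=e_{x|k}c\le1_G$. The projection $c$ commutes with $T$ and $q_I$. Thus $T_I$ is the direct sum of finitely many operators $T_{x|k}c$, whose units add up to $1_G$, and of an operator in the corner $1_{I\setminus G}$. We have $d(T_{x|k}c,z)=d(T_{x|k},z)$, and the value of $d$ on a direct sum is the weighted average of its values on the summands. Together with \eqref{eq:typical}, this proves \eqref{eq:interval}.

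\smallskip\noindent\emph{Step 3: Differentiation.}
By the theorems of Egorov and Lusin, there are compact sets $A\subseteq[0,1]$, of measure arbitrarily close to one, on which $\varphi$ is continuous and $d(T_{x(y)|k},\varphi(y))\to0$ uniformly. Let $t\in A$ be a density point of $A$. By Lemma~\ref{lem:d}(a),
$$d(T_{x(y)|k},\varphi(t))\to0\qquad\text{as }k\to\infty\text{ and }y\to t\text{ in }A.$$
So the last term of \eqref{eq:interval}, with $z=\varphi(t)$, tends to zero as $I$ shrinks to $t$. Hence $\limsup d(T_I,\varphi(t))\le2^{1-L}$, and $L$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Probability measures $\mu\ge\hat\nu_T$ exist, since $\|\hat\nu_T\|\le1$. For each of them, Propositions \ref{prop:tree} and \ref{prop:dilute} give a Schur form in $\Nc$ with diagonal distribution $\mu$. The nest is countably generated, so it lies in a copy of $\M\vt\Rc$. The assertions about $N+Q$ follow from Lemma~\ref{lem:form}. In the last one, we exclude the eigenvalues of $T$ and the atoms of $\mu$.
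\end{proof}

\section{Log-integrable operators}\label{sec:log}

In this section $\nu$ denotes the Brown measure of \cite{HS1}. If $X\in\Llog$ leaves a nest invariant, then
\begin{equation}\label{eq:weyl}
\Lambda(cE_\Pc(X))\le\Lambda(cX)\qquad(c>0);
\end{equation}
compare \cite[Lemma 18]{DSZ1}. Indeed, write $E_\Pc(X)=U|E_\Pc(X)|$ with $U$ a block diagonal unitary. The operators $cU^*X$ and $c|E_\Pc(X)|$ have the same diagonal blocks, hence the same Brown measure, and (B2) gives \eqref{eq:weyl}.

We also need the following observation.
\begin{equation}\label{eq:ui}
\parbox{0.82\textwidth}{If $X\in\Llog$, $\Lambda(cX_n)\le\Lambda(cX)$ for all $n$ and all $c>0$, and $X_n\to0$ in measure, then $\|cX_n\|_{\log}\to0$ for all $c>0$.}
\end{equation}
This holds because $\Lambda(cX)\to0$ as $c\to0$, which makes $\log^+|X_n|$ uniformly integrable.

\begin{lem}\label{lem:strict}
If $Q\in\Llog$ is strictly upper triangular, then $\nu_Q=\delta_0$, and $\|cE_\Pc(Q)\|_{\log}\to0$ for all $c>0$ as the mesh of $\Pc$ tends to $0$.
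\end{lem}
\begin{proof}
The second assertion follows from \eqref{eq:weyl} and \eqref{eq:ui}. By (B1) and (B2), $\int\log^+|cz|\,d\nu_Q\le\Lambda(cE_\Pc(Q))\to0$ for every $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Take any Schur form of $T$, and let $\Pc_n$ be the dyadic partitions. As $I$ shrinks to almost any $t$, we have $\liminf\tau_{q_I}(\log^+|T_I|)\ge\log^+|\varphi(t)|$. Fatou's lemma and \eqref{eq:weyl} give $\int_0^1\log^+|\varphi|\le\Lambda(T)$. So $\varphi$ is finite almost everywhere, and $N$ and $Q$ are log-integrable. Lemmas \ref{lem:form} and \ref{lem:strict} give the assertions about $Q$.

Choose $N_n=\sum_{I\in\Pc_n}z_Iq_I$ converging to $N$ in $\Llog$. Then $E_{\Pc_n}(T)-N_n\to0$ in $\Llog$. By (B2), for every $c>0$,
$$\sum_{I\in\Pc_n}|I|\int\log^+(c|z-z_I|)\,d\nu_{T_I}(z)\le\Lambda\big(c(E_{\Pc_n}(T)-N_n)\big)\to0.$$
Since $\nu_T=\sum_I|I|\,\nu_{T_I}$, it follows that $\sum_I|I|\,\delta_{z_I}$ converges weakly to $\nu_T$. It also converges to the distribution of $\varphi$, which therefore equals $\nu_T$.

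By Theorem~\ref{thm:main}, $\nu_T$ is now the only probability measure dominating $\hat\nu_T$. Hence $\hat\nu_T=\nu_T$.
\end{proof}

\begin{rem}\label{rem:resolvent}
Suppose only that $\gamma(T)\in\Llog$ for some M\"obius transformation $\gamma$. By Lemma~\ref{lem:form}, every Schur form of $T$ has diagonal distribution $(\gamma^{-1})_*\nu_{\gamma(T)}$. As above, this measure equals $\hat\nu_T$.
\end{rem}

\begin{cor}
For $Q\in\Llog(\M)$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $\nu_Q=\delta_0$;
\item $Q$ is strictly upper triangular for some nest in $\M\vt\Rc$;
\item $|Q^n|^{1/n}\to0$ in measure.
\end{enumerate}
\end{cor}
\begin{proof}
Theorems \ref{thm:main} and \ref{thm:log} show that (i) implies (ii).

Assume (ii), and fix $c,\eps>0$. Choose $\Pc=(I_1,\dots,I_k)$ with $\|cE_\Pc(Q)\|_{\log}<\eps$, and put $S=\sum_i\delta^iq_{I_i}$. As $\delta\to0$,
$$S^{-1}QS=\sum_{i\le j}\delta^{j-i}q_{I_i}Qq_{I_j}\to E_\Pc(Q)$$
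in $\Llog$. So $\Lambda(cS^{-1}QS)<\eps$ for some $\delta>0$, and (B4) gives $\Lambda((cQ)^n)\le n\eps+\Lambda(S)+\Lambda(S^{-1})$. Thus $\Lambda(c|Q^n|^{1/n})=\frac1n\Lambda((cQ)^n)\to0$ for all $c$, which implies (iii).

Assume (iii). By (B4), we may apply \eqref{eq:ui} with $X_n=|Q^n|^{1/n}$ and $X=Q$. Then (B2) and (B3) give $\int\log^+|cz|\,d\nu_Q\le\frac1n\Lambda((cQ)^n)\to0$ for all $c$, which is (i).
\end{proof}

\begin{cor}
For $T\in\Llog(\M)$ and a Borel set $B\subseteq\Cpx$, there is a unique Haagerup--Schultz projection. It lies in $W^*(T)$ and is invariant under every affiliated operator commuting with $T$.
\end{cor}
\begin{proof}
Let $p$ and $p'$ be two such projections in some larger algebra, and let $Y$ be affiliated to that algebra and commute with $T$. Then $Z=(1-p')Yp$ satisfies $T_{1-p'}Z=ZT_p$. If $Z\ne0$, it implements a similarity between the block $l(Z^*)$ of $T_p$ and the block $l(Z)$ of $T_{1-p'}$. By Theorem~\ref{thm:log} and Lemma~\ref{lem:m}(a), these blocks have the same Brown measure. By (B1), it is concentrated both on $B$ and on its complement, which is absurd. So $Z=0$. Taking $Y=1$ gives uniqueness, and taking $p'=p$ gives invariance.

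By \cite[Theorem 1.1]{DSZ2}, a Haagerup--Schultz projection $p$ exists in some larger algebra $\M_1$. By uniqueness, its two copies $p_1,p_2$ in the amalgamated free product $\M_1*_{W^*(T)}\M_1$ coincide. If $\mathbb E$ is the conditional expectation onto $W^*(T)$, then $\|p\|_2^2=\tau(p_1p_2)=\|\mathbb E(p)\|_2^2$. Hence $p\in W^*(T)$.
\end{proof}

\section{Bimodules not contained in $\Llog$}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
A nonzero bimodule over $\M$ contains $\M$, and membership in it depends only on the singular value function (see \cite[\S2.9]{DSZ2}). So some element of $\Bfr$ has a singular value function $h\ge1$ on $(0,1)$ with $\int_0^1\log h=\infty$.

Realize $\Rc$ as the crossed product of $L^\infty((0,1)^{\mathbb Z})$ by the Bernoulli shift, and embed $M_2(\Rc)$ unitally in $\M$. Let $u\in\Rc$ be the shift unitary and let $\xi_j=u^{-j}\xi_0u^j$ be the coordinates, which are independent and uniformly distributed. For a Borel function $0<f\le h$, we have $uf(\xi_0)\in\Bfr$ and
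$$|(uf(\xi_0))^n|=f(\xi_0)\cdots f(\xi_{n-1}).$$

(a) Let $T=uh(\xi_0)$. By the law of large numbers, $|T^n|^{1/n}\to\infty$ almost everywhere. So the contraction $T^{-1}$ has Brown measure $\delta_0$, and Remark~\ref{rem:resolvent} applies.

(b) We take $f=h^{(-1)^k}$ on disjoint intervals $(a_k,b_k)$, and $f=1$ elsewhere. Start with $b_1=1$. Given $b_k$, choose $a_k\in(0,b_k)$ so small that $(-1)^k\int_{a_k}^1\log f>k$. Next choose $n_k\ge k$ such that
$$\frac{(-1)^k}{n_k}\sum_{j=0}^{n_k-1}(1_{(a_k,1)}\log f)(\xi_j)>k$$
with probability at least $1-1/k$. Then put $b_{k+1}=\min(a_k,1/(kn_k))$. With probability at least $1-1/k$, none of $\xi_0,\dots,\xi_{n_k-1}$ lies in $(0,b_{k+1})$.

Let $T=uf(\xi_0)$. It follows that, for every $c>0$, we have $c^nT^n\to0$ in measure along the sequence $(n_{2k+1})$, and $c^nT^{-n}\to0$ in measure along $(n_{2k})$. Both properties pass to blocks, in any larger algebra, and to similar operators.

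Suppose that $T$ has a tame block. It is similar to an operator $X$ for which $B=(X-\lambda)^{-1}$ is bounded for some $\lambda\in\Cpx$. Put $A=XB=1+\lambda B$. Since $A^n=X^nB^n$ and $B^n=X^{-n}A^n$, Theorem~\ref{thm:HS} gives $\nu_A=\nu_B=\delta_0$. This contradicts $A=1+\lambda B$. Hence $\hat\nu_T=0$, and Theorem~\ref{thm:main} gives (b).

(c) This example rests on the classical logarithmic moment condition for stochastic difference equations; see \cite{Ve}. Let
$$T=\begin{pmatrix}u&h(\xi_0)u\\0&2u\end{pmatrix},\qquad p=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
Suppose that $q$ exists. Then $p\vee q=1$, so $q\Sc$ is a complement of $p\Sc$ and is generated by a column $\binom x1$, with $x$ an affiliated operator. Invariance gives $ux+h(\xi_0)u=2xu$. Iterating,
$$\sum_{j=0}^{n-1}2^{-j-1}h(\xi_{-j})=x-2^{-n}u^nxu^{-n}.$$
The right side converges in measure. However, the independent events $\{h(\xi_{-j})>2^j\}$ have probabilities with infinite sum. By the Borel--Cantelli lemma, the left side tends to infinity almost everywhere, a contradiction.
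\end{proof}

\begin{prop}\label{prop:range}
For every positive measure $\nu$ on $\Sph$ of mass at most one, there is an affiliated operator $T$ with $\hat\nu_T=\nu$ whose diagonal distributions are exactly the probability measures $\mu\ge\nu$.
\end{prop}
\begin{proof}
The case $\nu=0$ is example (b). Otherwise, let $T_1$ be the direct sum of a normal operator and example (a), chosen and weighted so that $\hat\nu_{T_1}=\nu/\|\nu\|$. By Fubini's theorem, $(T_1-\lambda)^{-1}\in\Llog$ for almost every $\lambda$ in the unit disk. Thus Remark~\ref{rem:resolvent} applies to $T_1$, which settles the case $\|\nu\|=1$.

In the remaining case let $T=T_1\oplus T_2$, where $T_2$ is example (b) and the unit $p$ of the first summand has trace $\|\nu\|$. Then $\hat\nu_T=\nu$. If $q$ is $T$-invariant, Goursat's lemma for the submodule $q\Sc\subseteq p\Sc\oplus(1-p)\Sc$ shows that $l(pq)-p\wedge q$ is either zero or a block of $T_1$ similar to a block of $T_2$. The latter is impossible by Lemma~\ref{lem:m}, since $\|\hat\nu_{T_1}\|=1$ and $\hat\nu_{T_2}=0$. So $q$ commutes with $p$.

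Given a Schur form of $T$, put $s(t)=\tau(pq_t)$. This function is Lipschitz with $0\le s'\le1$, and
$$\tau(pq_I)\,d(T_{pq_I},z)\le|I|\,d(T_I,z).$$
Hence $d(T_{pq_I},\varphi(t))\to0$ as $I$ shrinks to almost any $t$ with $s'(t)>0$. After reparametrization by the trace, $(pq_t)$ therefore gives a Schur form of $T_1$. By Remark~\ref{rem:resolvent}, $\nu=\varphi_*(s'(t)\,dt)\le\varphi_*(dt)$. The converse is Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Lack of similarity invariance}\label{app}

A unitary has exactly one diagonal distribution. An operator similar to it can have others.

\begin{prop}
There is $T\in\Sc(\Rc)$ that is similar to a unitary and has a Schur form with $\varphi=0$.
\end{prop}
\begin{proof}
We work in $\Nc$, with $\M=\Rc$. First, a change of inner product of small rank can alter all diagonal blocks at once. Let $X$ and $C$ be bounded operators in a corner, with $C^*C\ge1$, and take $K\times K$ matrix units in a fresh copy of $\Rc$. Define a column $V=(V_i)$ recursively by
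$$V_i=(C^*C-1)^{1/2}\Big(1+\sum_{j<i}V_j^*V_j\Big)^{1/2},$$
and put $H=(1+VV^*)^{1/2}$. Then $H-1$ has normalized rank at most $1/K$. The pivots in the block Cholesky factorization of $H^2$ are
$$1+V_i\Big(1+\sum_{j<i}V_j^*V_j\Big)^{-1}V_i^*=C^*C.$$
So $H^2=F^*F$, where $F$ is upper triangular with all diagonal entries equal to $C$. Thus $HXH^{-1}$ is unitarily equivalent to $FXF^{-1}$, which is upper triangular with all diagonal entries equal to $CXC^{-1}$. After multiplication by a scalar, any boundedly invertible $C$ is allowed here.

Let $u$ be the Bernoulli shift unitary. By Rokhlin's lemma, there are boundedly invertible $C_n$ with $d(C_nuC_n^{-1},0)<2^{-n}$: take the value $\delta^j$ on level $j$ of a tall tower, with $\delta$ small, and the value $1$ off the tower. Put $C_0=1$ and $T_0=u$.

Suppose that $T_n$ has a subdivision $(e_w)_{|w|=n}$ into copies of $C_nuC_n^{-1}$. Apply the first paragraph to each block, with $C=C_{n+1}C_n^{-1}$ and $K=K_{n+1}=2^{n+1}K_1\cdots K_n$. Let $H_{n+1}$ be the direct sum of the resulting operators $H$, and put $T_{n+1}=H_{n+1}T_nH_{n+1}^{-1}$. The earlier subdivisions remain subdivisions for $T_{n+1}$, and we obtain the next level.

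Since $H_n-1$ has rank at most $1/K_n$, the products $H_n\cdots H_1$ and their inverses converge in measure. Hence $T_n$ converges to an operator $T$ similar to $u$, and $T-T_n$ has rank at most $4/K_{n+1}$. The $e_w$ form a tree for $T$, and
$$d(T_w,0)\le2^{-n}+4K_1\cdots K_n/K_{n+1}=3\cdot2^{-n}\qquad(|w|=n\ge1).$$
Now apply Proposition~\ref{prop:dilute} with $\psi=0$. All the operators involved are affiliated to a copy of $\Rc$.
\end{proof}

\end{document}
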